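\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Cusp}{\operatorname{Cusp}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\sdp}{\rtimes}
\newcommand{\tw}[1]{\langle #1\rangle}

\numberwithin{equation}{section}

\begin{document}

\title[Reducibility by a change of lattice]{Reducibility of parabolic induction for classical groups by a change of lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Let $\pi$ be an irreducible representation of a general linear group over a non-archimedean local field, and let $\sigma$ be an
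irreducible supercuspidal representation of a classical group. A theorem of Lapid and Tadi\'c says that $\pi\sdp\sigma$ reduces
as soon as $\alpha\sdp\sigma$ does for a single $\alpha$ in the supercuspidal support of $\pi$.
We give a short proof, which is the same for all $\pi$ and $\alpha$ and rests on Frobenius reciprocity and the geometric lemma.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This note concerns representations of $p$-adic classical groups which are induced from a maximal parabolic subgroup,
the inducing representation being supercuspidal on the classical factor.

Let $F$ be a non-archimedean local field of characteristic different from $2$, and let $E$ be $F$ or a quadratic extension of $F$.
Fix a Witt tower of symplectic, quadratic or hermitian spaces over $E$, and let $G_m$ be the full isometry group of its member of Witt index $m$.
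Write $\GL_m$ for $\GL_m(E)$, and $\Cusp\GL_m$ for the set of classes of its irreducible supercuspidal representations, unitary or not.
The symbols $\times$ and $\sdp$ stand for normalized parabolic induction from $\GL_a\times\GL_b$ to $\GL_{a+b}$ and from $\GL_a\times G_b$ to $G_{a+b}$.
The supercuspidal support of an irreducible representation $\pi$ of $\GL_m$, viewed as a set, is denoted by $\supp\pi$.

Fix an irreducible supercuspidal representation $\sigma$ of some $G_k$ and put
\[
S_\sigma=\bigcup_{d\ge1}\{\rho\in\Cusp\GL_d:\rho\sdp\sigma\text{ is reducible}\}.
\]
Our purpose is to give a simple proof of the main theorem of \cite{LT}.

\begin{theorem}[{\cite[Theorem 1.1]{LT}}] \label{thm: main}
If $\pi$ is an irreducible representation of $\GL_m$ and $\supp\pi$ meets $S_\sigma$, then $\pi\sdp\sigma$ is reducible.
\end{theorem}

Here is the idea. Twisting $\pi$ by an unramified character with values in $\C[[s]]$ gives an induced representation $Y$ with $Y/sY=\pi\sdp\sigma$.
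It is enough to find a non-zero invariant $\C[[s]]$-submodule of $Y$ other than the $s^jY$.
Now $Y$ is a quotient of a representation $I$ induced from supercuspidal ones, in which each general linear factor has its own twisting variable $s_i$.
We shrink $I$ along each hyperplane $s_i=0$. This is a problem in corank one, because the other variables are generic there.
The image in $Y$ of the shrunken module is the submodule we want. It differs from every $s^jY$ because, for a fixed $\alpha\in\supp\pi\cap S_\sigma$,
the Jacquet module of $Y$ maps onto $\alpha\sdp\sigma$ while that of the shrunken module does not.

In \S\ref{sec: GL} we recall what is needed about the general linear group.
In \S\ref{sec: classical} we spell out the geometric lemma and prove two lemmas in corank one.
The theorem is deduced in \S\ref{sec: red}.

We know of two earlier proofs. Lapid and Tadi\'c \cite[\S4]{LT}, working in characteristic $0$, use partial derivatives to show that a minimal counterexample
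is ``critical''. They list the critical representations by a case analysis of multisegments, based on work of Jantzen and M\'inguez.
The list is then disposed of by Tadi\'c's theorem for a single segment \cite{T98} and by a computation with the Langlands classification.
Ciubotaru and Heiermann \cite[Theorem 3.9 and Remark 5.5]{CH}, in any characteristic, prove a counterpart for extended affine Hecke algebras
and transfer it by Heiermann's description of the Bernstein components of classical groups \cite{H11,H17}.
The present argument needs neither these classifications nor the structure of the Hecke algebras, and it uses no information about where the points of $S_\sigma$ lie.
The reducibility for a single segment comes out as a special case.

Two of our devices are borrowed from elsewhere. Lemma \ref{lem: lattice} is a version of the lemmas of Thompson \cite{Th} and Ribet \cite[Proposition 2.1]{Ri}
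on lattices with prescribed reduction. Modifying a lattice at finitely many primes of height one is a standard construction in commutative algebra \cite[Ch.~VII, \S4]{Bo}.

We do not discuss the case $\supp\pi\cap S_\sigma=\emptyset$, for which see \cite[Theorem 1.2]{LT} and \cite{CH}.

\subsection{General notation} \label{sec: notation}

Representations are smooth, but need not have finite length. We refer to \cite{BZ76,BZ77,Re} for the basic theory.
A representation \emph{over} a commutative $\C$-algebra $A$ is a complex representation with a commuting action of $A$.
For such representations, the tensor products implicit in $\times$ and $\sdp$ are taken over $A$.
Parabolic induction and the Jacquet functors are exact and commute with tensoring by any $A$-module, and induction preserves freeness over $A$.
\emph{Homomorphisms of representations are only required to be $\C$-linear, unless we say otherwise.}

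Let $\val$ be the normalized valuation of $E$ and $\varpi$ a uniformizer, which we also regard as a scalar matrix.
For a complex representation $\lambda$ of $\GL_m$ and $x\in A$ with $1+x\in A^\times$, let $\lambda\tw x$ be the representation on $\lambda\otimes_\C A$ given by
\[
g\mapsto(1+x)^{\val\det g}\lambda(g).
\]
We will use the rings
\[
\OO=\C[[s]],\qquad R=\C[[s_1,\dots,s_n]],\qquad Q=\text{the field of fractions of }R.
\]
Thus $\lambda\tw s$ is a representation over $\OO$, and $\lambda\tw{s_i}$ is one over $R$.

A representation of $G_m$ is supercuspidal if its Jacquet module vanishes for the stabilizer of every non-zero totally isotropic subspace.
(As in \cite{LT}, the split group $\mathrm O(2)$ then has no irreducible supercuspidal representations.)
We record two standard facts.

\begin{enumerate}
\renewcommand{\theenumi}{\Alph{enumi}}
\item \label{fact: inj}
An irreducible supercuspidal representation of $G_m$ has compactly supported matrix coefficients.
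Hence it is unitary, and it is projective and injective among smooth representations \cite[\S2]{BZ76}.
Likewise, for $\alpha\in\Cusp\GL_d$, the representation $\alpha\otimes\sigma$ is injective among the representations of $\GL_d\times G_k$
on which $(\varpi,1)$ acts by the same scalar as on $\alpha\otimes\sigma$. (Twist, and divide the group by $\varpi^\Z$.)

\item \label{fact: gen}
Let $\rho,\rho'\in\Cusp\GL_d$. If $\rho\tw x\times\rho'\tw y$ is irreducible for one choice of complex parameters,
then it is irreducible over any field in which the parameters are algebraically independent over $\C$. The same holds for $\rho\tw x\sdp\sigma$.
Indeed, on the vectors fixed by a compact open subgroup, the Hecke algebra acts by matrices of Laurent polynomials in $1+x$ and $1+y$.
By Burnside's theorem they span the full matrix algebra at one point, so they do so generically.
\end{enumerate}

\section{The general linear group} \label{sec: GL}

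Let $\pi$ be an irreducible representation of $\GL_m$. It is a quotient of a product $\rho_1\times\dots\times\rho_n$ of irreducible supercuspidal representations,
it embeds in a product of the same factors in some order, and $\supp\pi=\{\rho_1,\dots,\rho_n\}$ \cite[\S2]{BZ77}.
The factorization of $\pi$ along supercuspidal lines \cite[\S8]{Z} gives, for any $d$, irreducible representations $\pi'$ and $\pi''$ with
\begin{equation} \label{eq: factor}
\pi=\pi'\times\pi'',\qquad\supp\pi''=\supp\pi\cap\Cusp\GL_d.
\end{equation}

We also need the familiar fact that factors in general position can be interchanged.

\begin{lemma} \label{lem: swap}
Let $\rho,\rho'\in\Cusp\GL_d$ and $i\ne j$. There is an $R$-linear homomorphism
\[
\rho\tw{s_i}\times\rho'\tw{s_j}\rightarrow\rho'\tw{s_j}\times\rho\tw{s_i}
\]
which becomes an isomorphism over $Q$.
\end{lemma}

\begin{proof}
The Jacquet module of the left-hand side has the subrepresentation $\rho'\tw{s_j}\otimes\rho\tw{s_i}$, with quotient $\rho\tw{s_i}\otimes\rho'\tw{s_j}$.
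The element $(\varpi,1)$ acts on them by distinct scalars $u',u\in R$, respectively.
Thus $(\varpi,1)-u$ is a non-zero map from the Jacquet module to the subrepresentation, and Frobenius reciprocity turns it into a non-zero homomorphism
between the two products. It remains to see that both are irreducible over $Q$.
A product of two inequivalent unitary elements of $\Cusp\GL_d$ is unitary and, by Frobenius reciprocity, has only scalar endomorphisms.
So it is irreducible, and (\ref{fact: gen}) applies.
\end{proof}

\section{Classical groups} \label{sec: classical}

\subsection{Jacquet modules}
For a representation $\lambda$ of $\GL_a$, let $\tilde\lambda$ be its composition with $g\mapsto{}^t\bar g^{-1}$, where the bar is the generator of $\operatorname{Gal}(E/F)$.
The geometric lemma \cite[Theorem 5.2]{BZ77} takes the following form for classical groups (see \cite{T95}, \cite{Ba} and \cite[\S1, \S15]{MT}).

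Let $\lambda$ and $\omega$ be representations over $A$ of $\GL_a$ and $G_b$.
The Jacquet module of $\lambda\sdp\omega$ with respect to $\GL_e\times G_{a+b-e}$ has a finite $A$-linear filtration,
with one graded piece for each solution in non-negative integers of
\[
a_1+a_2+a_3=a,\qquad a_1+a_3+b_1=e,\qquad b_1\le b.
\]
To obtain this piece, take the Jacquet module of $\lambda\otimes\omega$ with respect to
$(\GL_{a_1}\times\GL_{a_2}\times\GL_{a_3})\times(\GL_{b_1}\times G_{b-b_1})$ and apply the exact induction functor which on tensor products is
\begin{equation} \label{eq: geom}
\lambda_1\otimes\lambda_2\otimes\lambda_3\otimes\mu\otimes\omega'\ \mapsto\ (\lambda_1\times\mu\times\tilde\lambda_3)\otimes(\lambda_2\sdp\omega').
\end{equation}

Fix $d\ge1$ and put $G'=G_{d+k}$. Let $J$ be the Jacquet functor from $G'$ to $\GL_d\times G_k$.
For $\rho\in\Cusp\GL_d$ the geometric lemma gives an exact sequence
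\begin{equation} \label{eq: rankone}
0\rightarrow\tilde\rho\otimes\sigma\rightarrow J(\rho\sdp\sigma)\rightarrow\rho\otimes\sigma\rightarrow0,
\end{equation}
and shows that the other proper Jacquet modules of $\rho\sdp\sigma$ vanish. The same holds with $\rho\tw s$ in place of $\rho$. We write
\[
X_\rho=\rho\tw s\sdp\sigma,\qquad\text{so that }X_\rho/sX_\rho=\rho\sdp\sigma.
\]

Let $\rho_1,\dots,\rho_n\in\Cusp\GL_d$ and abbreviate $X_j=X_{\rho_j}$.
If $M$ is an $R$-module, $M\otimes_j-$ denotes the tensor product over $\OO$ in which $s$ acts on $M$ as $s_j$.
For an invariant $\OO$-submodule $L$ of $X_i$, define a representation of $G_{nd+k}$ over $R$ by
\[
I_i(L)=\rho_1\tw{s_1}\times\dots\times\widehat{\rho_i\tw{s_i}}\times\dots\times\rho_n\tw{s_n}\sdp(R\otimes_iL),
\]
where the marked factor is omitted. Finally, for a representation $V$ of $G_{nd+k}$, let $r(V)$ be its Jacquet module with respect to $\GL_{(n-1)d}\times G'$,
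\emph{regarded as a representation of $G'$ only}.

\begin{lemma} \label{lem: filt}
\begin{enumerate}
\item \label{part: pi} Let $\pi$ be an irreducible quotient of $\rho_1\times\dots\times\rho_n$. Then $r(\pi\tw s\sdp\sigma)$ has a finite filtration
with graded pieces $M\otimes_\OO X_j$, where the $M$ are non-zero free $\OO$-modules. Every $X_j$ occurs.
\item \label{part: I} The representation $r(I_i(L))$ has a finite $R$-linear filtration each of whose graded pieces is $M\otimes_iL$, or $M\otimes_jX_j$ with $j\ne i$,
for some $R$-module $M$.
\end{enumerate}
\end{lemma}

\begin{proof}
In both parts, $M$ is the space of the first factor on the right-hand side of \eqref{eq: geom}.

In the first part $b_1=0$ and $a_2=d$. We refine the filtration by composition series of the Jacquet modules of $\pi$.
The middle factor of each composition factor is one of the $\rho_j$. All of them occur, since $\pi$ embeds in their product in some order.

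In the second part $a_2=b_1\in\{0,d\}$. The value $0$ gives pieces $M\otimes_iL$.
For the value $d$, the Jacquet modules of the product of the $\rho_j\tw{s_j}$, $j\ne i$, are filtered by tensor products whose middle factor is one of these $\rho_j\tw{s_j}$,
by the geometric lemma for the general linear group.
Moreover $J(L)\subset J(X_i)$ is $\sigma$-isotypic under $G_k$ by \eqref{eq: rankone} and (\ref{fact: inj}), so it has the form $\mu\otimes\sigma$.
This gives pieces $M\otimes_jX_j$.
\end{proof}

\subsection{Corank one}
\emph{From now on we fix $\alpha\in S_\sigma\cap\Cusp\GL_d$ and an irreducible quotient $\tau$ of $\alpha\sdp\sigma$.}

Let $z=(\varpi,1)\in\GL_d\times G_k$, and let $c$ be the scalar by which $z$ acts on $\alpha\otimes\sigma$.
Call a representation $W$ of $G'$ \emph{regular} if $z-c$ is injective on $J(W)$. This property passes to subrepresentations and to extensions. Moreover,
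\begin{equation} \label{eq: regular}
M\otimes_\OO X_\rho\text{ is regular for every torsion-free $\OO$-module $M$ and every }\rho\in\Cusp\GL_d.
\end{equation}
Indeed, $z$ acts on the two graded pieces of its Jacquet module by non-zero complex multiples of $(1+s)^{\pm d}$, so $z-c$ acts on them by non-zero elements of $\OO$.

\begin{lemma} \label{lem: extend}
Let $V'\subset V$ be representations of $G'$ with $V/V'$ regular. Then every homomorphism $V'\rightarrow\alpha\sdp\sigma$ extends to $V$.
\end{lemma}

\begin{proof}
By Frobenius reciprocity,
\[
\Hom_{G'}(V,\alpha\sdp\sigma)=\Hom_{\GL_d\times G_k}\big(J(V)/(z-c)J(V),\ \alpha\otimes\sigma\big),
\]
and similarly for $V'$. By regularity and the snake lemma, $J(V')/(z-c)J(V')$ embeds in $J(V)/(z-c)J(V)$.
Now use the injectivity of $\alpha\otimes\sigma$ in (\ref{fact: inj}).
\end{proof}

The reducibility of $\alpha\sdp\sigma$ is used only in the next lemma.

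\begin{lemma} \label{lem: lattice}
For every $\rho\in\Cusp\GL_d$ there is an invariant $\OO$-submodule $L\subset X_\rho$ such that
\[
L[1/s]=X_\rho[1/s]\qquad\text{and}\qquad\Hom_{G'}(L,\tau)=0.
\]
\end{lemma}

\begin{proof}
We first check that $\rho\sdp\sigma$ has an irreducible subquotient $\xi\not\simeq\tau$.
The functor $J$ kills no irreducible subquotient of $\alpha\sdp\sigma$: such a subquotient would be supercuspidal, hence a subrepresentation by (\ref{fact: inj}),
contrary to Frobenius reciprocity. As $\alpha\sdp\sigma$ is reducible, \eqref{eq: rankone} shows that $J(\tau)$ is irreducible.
If there were no $\xi$, then by \eqref{eq: rankone} the length of $\rho\sdp\sigma$ would be two and $\rho\simeq\tilde\rho$.
Then $\rho$ would be unitary, so $\rho\sdp\sigma\simeq\tau\oplus\tau$.
But $\Hom_{G'}(\tau,\rho\sdp\sigma)=\Hom(J(\tau),\rho\otimes\sigma)$ is at most one-dimensional.

Choose a compact open subgroup $U\subset G'$ with $\xi^U\ne0$. By the density theorem, some $h$ in the Hecke algebra of $(G',U)$ acts as the identity on $\xi^U$
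and as zero on $\tau$. The $\OO$-module $X_\rho^U$ is free of finite rank, and $h$ has the eigenvalue $1$ on its reduction modulo $s$.
Hensel's lemma, applied to the characteristic polynomial of $h$, yields a non-zero direct summand $N$ of $X_\rho^U$ with $hN=N$.
Let $L$ be the subrepresentation generated by $N$. A homomorphism $L\rightarrow\tau$ commutes with $h$, so it kills $N=hN$ and is zero.

Since $L\ne0$, it remains to see that $X_\rho[1/s]$ is irreducible over $\C((s))$.
Comparing central characters, we find a unitary unramified twist $\rho'$ of $\rho$ with $\rho'\not\simeq\widetilde{\rho'}$.
Then $\rho'\sdp\sigma$ is unitary, and it has only scalar endomorphisms by \eqref{eq: rankone} and Frobenius reciprocity.
So it is irreducible, and (\ref{fact: gen}) applies.
\end{proof}

\section{The reducibility theorem} \label{sec: red}

\subsection{}
Keep $\alpha$, $\tau$ and $\rho_1,\dots,\rho_n$ as in \S\ref{sec: classical}, and put
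\[
I=\rho_1\tw{s_1}\times\dots\times\rho_n\tw{s_n}\sdp\sigma=I_n(X_n),\qquad\delta=s_1\cdots s_n.
\]

\begin{proposition} \label{prop: Lambda}
There is an invariant $R$-submodule $\Lambda\subset I$ such that $\Lambda[1/\delta]=I[1/\delta]$ and $\alpha\sdp\sigma$ is not a quotient of $r(\Lambda)$.
\end{proposition}

\begin{proof}
Let $R_0=R[1/\delta]$, and for $1\le i\le n$ let $R_i$ be the localization of $R$ at the prime ideal $(s_i)$.
Since $R$ is factorial, $\bigcap_{i=0}^nR_i=R$. Since $I$ is free over $R$, it follows that $\bigcap_{i=0}^n(R_i\otimes_RI)=I$ inside $Q\otimes_RI$.

For $1\le i\le n$ choose $L_i\subset X_i$ as in Lemma \ref{lem: lattice}.
Repeated use of Lemma \ref{lem: swap} gives an $R$-linear homomorphism $I_i(X_i)\rightarrow I$ which is an isomorphism over $Q$. Define
\[
\Lambda_0=R_0\otimes_RI,\qquad\Lambda_i=\text{the image of $R_i\otimes_RI_i(L_i)$ in }R_i\otimes_RI,\qquad\Lambda=\bigcap_{i=0}^n\Lambda_i\subset I.
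\]
For $i\ge1$ we have $R_i[1/s_i]=Q$ and $L_i[1/s]=X_i[1/s]$, whence $\Lambda_i[1/s_i]=Q\otimes_RI$.
Therefore every element of $I$ is carried into $\Lambda$ by a power of $\delta$.

We claim that
\begin{equation} \label{eq: notau}
\Hom_{G'}(r(\Lambda_i),\tau)=0,\qquad 0\le i\le n.
\end{equation}
For $j\ne i$ the element $s_j$ is invertible in $R_i$, so $M\otimes_jX_j=M\otimes_jL_j$ for every $R_i$-module $M$.
By part \ref{part: I} of Lemma \ref{lem: filt}, $r(\Lambda_i)$ is therefore a quotient of a representation with a finite filtration
whose graded pieces all have the form $M\otimes_jL_j$, $1\le j\le n$.
Such a piece is a quotient of a direct sum of copies of $L_j$, so it has no non-zero homomorphism to $\tau$. This proves \eqref{eq: notau}.

Finally, consider the exact sequence
\[
0\rightarrow\Lambda\rightarrow\bigoplus_{i=0}^n\Lambda_i\rightarrow(Q\otimes_RI)^n,
\]
in which $\Lambda$ is embedded diagonally and the last map is $(f_i)\mapsto(f_i-f_0)_{i\ge1}$.
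The representation $r(Q\otimes_RI)$ is regular, by part \ref{part: I} of Lemma \ref{lem: filt} and \eqref{eq: regular}.
Hence so is $\big(\bigoplus_ir(\Lambda_i)\big)/r(\Lambda)$.
By Lemma \ref{lem: extend}, any homomorphism $r(\Lambda)\rightarrow\alpha\sdp\sigma$ extends to $\bigoplus_ir(\Lambda_i)$.
By \eqref{eq: notau}, its composition with $\alpha\sdp\sigma\twoheadrightarrow\tau$ is zero. So it is not onto.
\end{proof}

\subsection{Proof of Theorem \ref{thm: main}}
Take $\alpha\in\supp\pi\cap S_\sigma$, say $\alpha\in\Cusp\GL_d$.
In the notation of \eqref{eq: factor}, $\pi\sdp\sigma=\pi'\sdp(\pi''\sdp\sigma)$ is reducible if $\pi''\sdp\sigma$ is.
So we may assume that $\pi$ is a quotient of $\rho_1\times\dots\times\rho_n$, where all the $\rho_j$ lie in $\Cusp\GL_d$ and one of them is $\alpha$. Let
\[
Y=\pi\tw s\sdp\sigma.
\]
This is a free $\OO$-module with $Y/sY=\pi\sdp\sigma$.

We first observe that $\alpha\sdp\sigma$ is a quotient of $r(Y)$.
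In the filtration of $r(Y)$ given by part \ref{part: pi} of Lemma \ref{lem: filt}, some term $V'$ maps onto $M\otimes_\OO X_\alpha$ with $M$ free and non-zero.
Hence $V'$ maps onto $X_\alpha/sX_\alpha=\alpha\sdp\sigma$. The quotient $r(Y)/V'$ is regular by \eqref{eq: regular},
so this surjection extends to $r(Y)$ by Lemma \ref{lem: extend}.

The specialization $R\twoheadrightarrow\OO$, $s_i\mapsto s$, and the map $\rho_1\times\dots\times\rho_n\twoheadrightarrow\pi$ together give a surjection $I\twoheadrightarrow Y$.
Let $\Lambda$ be as in Proposition \ref{prop: Lambda}. Its image is an invariant $\OO$-submodule of $Y$, which is non-zero because
$\Lambda[1/\delta]=I[1/\delta]$ and $\delta$ specializes to $s^n\ne0$.
Write this image as $s^jY'$ with $Y'\subset Y$ and $Y'\not\subset sY$.
Then $r(Y')$ is a quotient of $r(\Lambda)$, so it does not map onto $\alpha\sdp\sigma$. Consequently $Y'\ne Y$.

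For every compact open subgroup $U$ the $\OO$-module $Y^U$ is finitely generated, so Nakayama's lemma gives $Y'+sY\ne Y$.
Thus $(Y'+sY)/sY$ is a non-zero proper subrepresentation of $\pi\sdp\sigma$. \qed

\end{document}
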